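\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
{\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}{\endinnercustomtheorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
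\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sat}{\dot{\mathcal{S}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Integral centers and noetherian levels]{Parahoric--Hecke algebras and beyond:\\ integral centers and noetherian levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field of residue characteristic $p$. Call a compact open subgroup $K$ shallow if it contains the affine root groups that fix some alcove. Parahoric, maximal compact and pro-$p$ Iwahori subgroups are shallow. We determine the center of the Hecke algebra $\cH_K(R)$ for every shallow $K$ and every commutative ring $R$. In particular, the Bernstein isomorphism holds at all parahoric levels over all rings. We then prove that $\cH_K(\Z)$ is noetherian if and only if its center is a finitely generated ring, if and only if $K$ is shallow.
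\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be the group of points of a connected reductive group over a non-archimedean local field $F$, whose residue field has $q$ elements and characteristic $p$. For a compact open subgroup $K$ and a commutative ring $R$, the Hecke algebra $\cH_K(R)=R[K\backslash G/K]$ acts on the $K$-fixed vectors of every $R$-linear representation of $G$. Over $\CC$ its center is known by the work of Bernstein \cite{Ber84}. The study of congruences calls for rings such as $\Z$ or $\Z/n\Z$. Over these rings the idempotents that relate different levels are missing, and the center need not commute with reduction modulo a prime.

Boumasmoud \cite{Bou21} computed the center of $\cH_K(\Z[q^{-1}])$ when $K$ is a parahoric subgroup, possibly enlarged by a compact subgroup of the minimal Levi. Over an arbitrary ring, the center was known for special maximal parahoric subgroups, by Henniart and Vign\'eras \cite{HV15}, and for Iwahori and pro-$p$ Iwahori subgroups, by Vign\'eras \cite{Vig14}. Cass, van den Hove and Scholbach note in \cite[\S1.5]{CHS24} that a Bernstein isomorphism with $\Z$-coefficients appears to be unknown at general parahoric level.

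In this paper we compute the center over every ring, for a class of levels that contains all of the above. We also show that this class consists exactly of the levels at which the integral center is finitely generated. We do not use a presentation of the Hecke algebra. Instead, we view Hecke operators as kernels on a set lying over the building, and we argue by induction on how far they move a point.

\subsection{Main results}
Fix a maximal split torus, with centralizer $M$, Weyl group $W$ and apartment $\cA$ in the extended building. The apartment is an affine space under a vector space $V$, and $M$ acts on it by translations through $\nu\colon M\to V$. Let $MU^+$ be a minimal parabolic subgroup and $V^-$ the closed antidominant cone. Let $\fa\subset\cA$ be an alcove, $I$ its Iwahori subgroup, and $U_\fa\subset I$ the subgroup generated by the elements of the root groups that fix $\fa$.

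We call $K$ \emph{shallow} if it contains a conjugate of $U_\fa$. Every compact subgroup containing a pro-$p$ Iwahori subgroup is shallow. The subgroup $\Gamma_0(p^2)$ and the proper principal congruence subgroups of $\mathrm{GL}_2(\Z_p)$ are not.

\subsubsection{A twisted Satake isomorphism at shallow level}
Let $\cE_K(R)$ be the algebra of $M$-equivariant endomorphisms of the universal principal series $R[U^+\backslash G/K]$. For shallow $K$ it is graded by $V$ and carries an action of $W$. It depends only on the normalizer $N$ of the torus and on $N\cap K$. Convolution defines a homomorphism $\Sat\colon\cH_K(R)\to\cE_K(R)$.

\begin{customtheorem}{\ref{satake}}
For every shallow $K$ and every $R$, the map $\Sat$ is injective. Its image is cut out by one explicit rank one condition for each simple root (Definition \ref{symmetric}).
\end{customtheorem}

For a special maximal parahoric subgroup this is the integral Satake isomorphism of \cite{HV15,Bou21}, which refines \cite{Sat63,HR10}. The use of the universal principal series and its intertwiners is due to Bernstein; see \cite{HKP10}. The idea of describing the image through intertwiners comes from the complex Paley--Wiener theorem of Bernstein and Heiermann \cite{Hei01}.

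\subsubsection{Centers over an arbitrary ring}
For $v\in\nu(M)$, let $c(v)$ be the power of $q$ defined in \S\ref{generalcenter}. It equals $1$ exactly when $v\in V^-$. Let $W_v$ be the stabilizer of $v$.

\begin{customtheorem}{\ref{center}}
For every shallow $K$ and every $R$, there is an isomorphism of $R$-modules
\[
\bigoplus_{v\in\nu(M)\cap V^-}Z(\cE_K(R))_v^{W_v}\xrightarrow{\ \sim\ }Z(\cH_K(R)).
\]
It sends $\zeta$ of degree $v$ to the element with Satake transform $\sum_{w\in W/W_v}c(wv)\,w(\zeta)$.
\end{customtheorem}

When $K$ contains $I$, the left-hand side has an obvious basis.

\begin{customtheorem}{\ref{bernstein}}
Let $K$ be any compact subgroup containing $I$, and put $\Lambda_K=M/(M\cap K)$. There are elements $z_m^K\in\cH_K(\Z)$, indexed by the antidominant $m\in\Lambda_K$, which form a basis of $Z(\cH_K(R))$ for every $R$. If $K'\supset K$ is compact, then $z_m^K*_K\one_{K'}=z_m^{K'}$. In particular
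\[
Z(\cH_K(R))=Z(\cH_I(R))*_I\one_K,
\]
and $-*_I\one_K$ is an isomorphism of centers when $K$ is parahoric.
\end{customtheorem}

For $R=\Z[q^{-1}]$ this contains the description of the center and the compatibility theorem of \cite{Bou21}. Their complex antecedents are in \cite{Lus89,Dat99,Hai09,Hai14}, and a compatibility in characteristic $p$ for split groups is in \cite{Oll14}. The theorem also covers the maximal compact subgroups that permute the vertices of a facet nontrivially.

For general shallow $K$, Theorem \ref{center} cannot be obtained by reduction from characteristic zero, or by transfer from pro-$p$ Iwahori level. In \S\ref{nobasechange} we exhibit a shallow level with central elements modulo $2$ that arise in neither way.

\subsubsection{The noetherian levels}
Dat, Helm, Kurinczuk and Moss \cite[Theorem 1.1 and Corollary 1.4]{DHKM24} proved that $\cH_K(R)$ is noetherian for every $K$ when $R$ is a noetherian $\Z[1/p]$-algebra. They also proved that it is finite over its center when $R$ is a noetherian $\Z_\ell$-algebra with $\ell\ne p$. We settle the case where $p$ is not invertible.

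\begin{customtheorem}{\ref{dichotomy}}
Let $K$ be any compact open subgroup, and $R$ a noetherian ring in which $p$ is not invertible. The following are equivalent:
\begin{enumerate}
\item $K$ is shallow;
\item $\cH_K(R)$ is a finite module over its center, which is a finitely generated $R$-algebra;
\item $\cH_K(R)$ is left noetherian.
\end{enumerate}
If $R$ is torsion-free as an abelian group, they are also equivalent to:
\begin{enumerate}[resume]
\item $Z(\cH_K(R))$ is noetherian.
\end{enumerate}
\end{customtheorem}

Combined with \cite{DHKM24}, this shows that for a noetherian ring $R$, the algebra $\cH_K(R)$ is noetherian if and only if $p\in R^\times$ or $K$ is shallow. Property (2) for the pro-$p$ Iwahori subgroup is due to Vign\'eras \cite{Vig14}. A related degeneration in characteristic $p$, for the center of the category of smooth representations, was found by Ardakov and Schneider \cite{AS23}. We do not know whether (4) implies (1) when $R$ has torsion.

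\section{Background from Bruhat--Tits theory}

\subsection{Notations}
\begin{itemize}[nosep]
\item $F$ has arbitrary characteristic, and $\varpi$ is a uniformizer. Coefficient rings are commutative and unital.
\item $\mathbf S$ is a maximal split torus. The groups of points of its centralizer and normalizer are $M$ and $N$, and $W=N/M$.
\item $\Phi$ is the set of non-divisible roots, $\Phi^+$ a positive system and $\Delta$ its base. The root group $U_\alpha$ includes $U_{2\alpha}$. For a positive system $\Psi$ we put $U_\Psi=\prod_{\alpha\in\Psi}U_\alpha$, and $U^\pm=U_{\pm\Phi^+}$.
\item $V=X_*(\mathbf S)\otimes\R$ carries a $W$-invariant scalar product that is rational on $X_*(\mathbf S)$. We put $V_G=V^W$ and $V^-=\{v:\alpha(v)\le0\text{ for all }\alpha\in\Delta\}$.
\item $\cB$ is the extended building, $d$ its metric and $\cA$ the apartment of $\mathbf S$. Facets are invariant under $V_G$ and bounded modulo $V_G$. The pointwise fixators of $\Omega$ in $G$ and $N$ are $G_\Omega$ and $N_\Omega$.
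\item $m\in M$ translates $\cA$ by $\nu(m)$, and $\nu(\lambda(\varpi^{-1}))=\lambda$ for $\lambda\in X_*(\mathbf S)$. We put $M^1=\ker\nu$.
\item $G_1$ and $M_1\subset M^1$ are the kernels of the Kottwitz homomorphisms of $G$ and $M$. The quotients $G/G_1$ and $M/M_1$ are abelian.
\item $(f*_Kh)(g)=\sum_{g'\in G/K}f(g')h(g'^{-1}g)$.
\end{itemize}

\subsection{Root groups, fixators and parahoric subgroups}
The action of $G$ on $\cB$ is proper, with open stabilizers, and every compact subgroup fixes a point. We use the following facts from \cite[\S\S6.2, 6.4, 7.1, 7.3, 7.4]{BT72} and \cite[\S\S5.1, 5.2]{BT84}; see also \cite{HR10}, \cite[\S3]{Vig16} and \cite[\S\S2--3]{Bou21}. We choose an origin in $\cA$, so that roots become affine functions.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} For $1\ne u\in U_\alpha$, the fixed set of $u$ in $\cA$ is a half-apartment $\{\alpha+\varphi_\alpha(u)\ge0\}$. The boundaries of these sets are the walls, and they form a locally finite family. One has $u=u'm(u)u''$, where $u',u''\in U_{-\alpha}$ have fixed set $\{\alpha+\varphi_\alpha(u)\le0\}$, and $m(u)\in N$ acts as the reflection $a\mapsto a-(\alpha(a)+\varphi_\alpha(u))\alpha^\vee$.

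\item\label{B2} For nonempty $\Omega\subset\cA$, put $U_{\alpha,\Omega}=U_\alpha\cap G_\Omega$ and $U_{\Psi,\Omega}=U_\Psi\cap G_\Omega$, and let $U_\Omega$ be generated by all the $U_{\alpha,\Omega}$. Then $U_{\Psi,\Omega}$ is a pro-$p$ group, and it is the product of the $U_{\alpha,\Omega}$, $\alpha\in\Psi$, in any order. Moreover $G_\Omega=U_{\Psi,\Omega}U_{-\Psi,\Omega}N_\Omega$, and $U_\Omega$ is normal in $G_\Omega$. For a point $a$, the group $U_{\alpha,a}$ grows with $\alpha(a)$, and it lies in any given neighborhood of $1$ once $\alpha(a)\ll0$.

\item\label{B3} Any two points of $\cB$ lie in a translate of $\cA$. Each $g\in G$ agrees on $\cA\cap g^{-1}\cA$ with an element of $N$. For every alcove $\fa\subset\cA$ one has $\cB=U_\fa\cA$ and $G=U_\fa NU_\fa=U_\Psi NU_\fa$. Every $U_\Psi$-orbit in $\cB$ meets $\cA$ exactly once.

\item\label{B4} The parahoric subgroup of a facet $\cF\subset\cA$ is $K_\cF=U_\cF M_1$, and it is normalized by the stabilizer of $\cF$. One has $M^1\cap G_1=M_1$. Let $\cF\subset\overline\fa$ and $I=K_\fa$. The stabilizer of $\fa$ in $K_\cF$ is $I$. The subgroups between $I$ and $K_\cF$ are the $K_{\cF'}$ with $\cF\subset\overline{\cF'}\subset\overline\fa$. The closure of $U_\fa$ is a pro-$p$ group.
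\end{enumerate}

We write $U^\pm_\Omega$ for $U_{\pm\Phi^+,\Omega}$. If $a\in\cF$, then $U_a=U_\cF$. By \ref{B1} and the equality $\cB=U_\fa\cA$, both $U_\cF$ and $K_\cF$ have fixed set $\overline\cF$ in $\cB$. By \ref{B2} and \ref{B3}, the formula $U_{ga}=gU_ag^{-1}$ defines $U_b$ for every $b\in\cB$.

\begin{lemma}\label{commutator}
If $m\in M$ and $w\in W$ fixes $\nu(m)$, then $w$ fixes the class of $m$ in $M/M_1$. In particular, every group between $M_1$ and $M^1$ is normal in $N$.
\end{lemma}
\begin{proof}
As in \cite[\S3.1]{Bou21}, the commutator of $m$ with a lift of $w$ lies in $M^1\cap G_1=M_1$.
\end{proof}

\subsection{Vector distance}
For $a,b\in\cB$, choose $g$ with $ga,gb\in\cA$, and let $\sigma(a,b)$ be the element of $V^-$ that is $W$-conjugate to $gb-ga$. By \ref{B3} it is well defined and $G$-invariant, and its norm is $d(a,b)$. The retraction onto an apartment, centered at an alcove whose closure contains $a$, preserves $\sigma(a,\cdot)$. Neither this retraction nor the folding $V\to V^-$ increases distances. Hence
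\begin{equation}\label{lipschitz}
|\sigma(a,b)-\sigma(a,b')|\le d(b,b').
\end{equation}
The next lemma is a version, for arbitrary points, of the classical estimate \cite[4.4.4]{BT72}.

\begin{lemma}\label{retraction}
Let $a,b\in\cA$ and $u\in U_\Psi$. Then $b-a$ lies in the convex hull $\conv(W\sigma(ua,b))$. In particular $d(a,b)\le d(ua,b)$. If equality holds, then $u\in U_{\Psi,b}U_{\Psi,a}$.
\end{lemma}
\begin{proof}
Cut the segment $[b,ua]$ at points $b=b_0,\dots,b_k=ua$ into pieces that lie in closed alcoves. By \ref{B3}, $[b_{i-1},b_i]\subset u_i\cA$ for some $u_i\in U_\Psi$. Put $u_0=1$ and $u_{k+1}=u$. For $0\le i\le k$, the points $u_i^{-1}b_i$ and $u_{i+1}^{-1}b_i$ lie in $\cA$ and in the same $U_\Psi$-orbit, so they coincide. Call this point $c_i$. Then
\[
c_0=b,\qquad c_k=a,\qquad u=\prod_{i=0}^k u_i^{-1}u_{i+1}\in U_{\Psi,c_0}\cdots U_{\Psi,c_k}.
\]
We have $c_{i-1}-c_i\in t_iW\sigma(ua,b)$ with $t_i\ge0$ and $\sum t_i=1$. Summing over $i$ gives the first claim.

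If $d(a,b)=d(ua,b)$, the $c_i$ lie in order on $[b,a]$. For $c\in[b,c']$, each $U_{\alpha,c}$ is contained in $U_{\alpha,b}$ or in $U_{\alpha,c'}$. Ordering the roots suitably in \ref{B2} gives $U_{\Psi,c}\subset U_{\Psi,b}U_{\Psi,c'}$. By induction on $i$, we get $U_{\Psi,c_0}\cdots U_{\Psi,c_i}\subset U_{\Psi,b}U_{\Psi,c_i}$.
\end{proof}

\section{Preliminary results around shallow levels}

\subsection{Three descriptions of shallow subgroups}
Condition (ii) below is used to compute the center. The failure of (iii) is used in \S\ref{deep}.

\begin{proposition}\label{criterion}
For a compact open subgroup $K$, the following are equivalent:
\begin{enumerate}[(i)]
\item $K$ is shallow;
\item there is a point $o\in\cB$ with $U_o\subset K\subset G_o$;
\item for every point $a\in\cB$ fixed by $K$, some conjugate $U'$ of $U^+$ satisfies $U'\cap G_a\subset K$.
\end{enumerate}
\end{proposition}
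\begin{proof}
(ii)$\Rightarrow$(i) holds because $U_\fa\subset U_o$ when $o\in\overline\fa$.

(i)$\Rightarrow$(iii). Suppose that $K\supset U_\fa$ fixes $a$. Then $a\in\overline\fa$. Choose $b\in\fa$ such that no root vanishes on $b-a$, and put $\Psi=\{\alpha:\alpha(b-a)>0\}$. Then $U_{\Psi,a}\subset U_{\Psi,b}\subset K$.

(iii)$\Rightarrow$(ii). A facet that is stable under a compact group contains a fixed point, namely the barycenter of an orbit. Choose a $K$-stable facet $\cF$ of maximal dimension and a $K$-fixed point $o\in\cF$. By (iii) and \ref{B3}, we may conjugate $K$ so that $o\in\cA$ and $U_o^+\subset K$. Let $\fa$ be the alcove containing $o+\xi$ for small strictly dominant $\xi$, and put $I=K_\fa$. By \ref{B2}, $\widehat K=KU_o$ is a group, and $\widehat K=\widehat NU_o$ with $\widehat N=N\cap\widehat K$. Take $o$ as the origin of $\cA$. Then $\widehat N$ acts through a subgroup $\Gamma\subset W$. By \ref{B1}, $\Gamma$ contains the reflections in all walls through $o$.

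\emph{Step 1: $\widehat K\subset KI$.}
Let $\mathrm{St}$ be the set of facets of $\cB$ whose closure contains $o$. Every $I$-orbit in $\mathrm{St}$ contains a facet of $\cA$. Such a facet is fixed by $U_\fa^-$, because the half-apartments fixed by the negative root elements of $U_\fa$ have $o$ in their interior. Also $I\subset U_\fa^+U_\fa^-M^1$ and $U_\fa^+=U_o^+$. Hence $I$ and $U_o^+$ have the same orbits on $\mathrm{St}$.

The group $K_0=K\cap K_\cF$ is normal in $K$ and contains $U_o^+$. So the orbit $K_0\fa$ is $I$-stable, which means $IK_0\subset K_0I$. Thus $K_0I$ is a group, and by \ref{B4} it equals $K_{\cF'}$ with $\cF\subset\overline{\cF'}$. For $k\in K$, the facet $k\cF'\in\mathrm{St}$ is stable under $K_0$, hence under $I$, hence under $K_{\cF'}$. It therefore meets $\overline{\cF'}$, and equals $\cF'$ for reasons of dimension. By maximality $\cF'=\cF$. So $U_o\subset K_0I$, as required.

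\emph{Step 2.}
Let $\cC$ be the set of positive systems $\Psi$ such that $gU_{\Psi,o}g^{-1}\subset K$ for some $g\in U_\fa$. We claim that $\cC$ is $\Gamma$-stable. Take such $\Psi$ and $g$, and let $n\in\widehat N$. By Step 1, $gn^{-1}=kg'm$ with $k\in K$, $g'\in U_\fa$ and $m\in M_1$. Then
\[
g'U_{n\Psi,o}\,g'^{-1}=k^{-1}gU_{\Psi,o}\,g^{-1}k\subset K.
\]

\emph{Step 3: every root $\alpha$ belongs to some $\Psi\in\cC$.}
The linear form $\bar\alpha=\sum_{\gamma\in\Gamma}\gamma\alpha$ is $\Gamma$-invariant and vanishes on $V_G$. It attains its minimum on the convex $\Gamma$-stable set $\overline\cF$, and by averaging it does so at a $\Gamma$-fixed point $a$. This point is fixed by $\widehat NU_o$, hence by $K$. By (iii) and $G=U_\fa NU^+$, there are $g\in U_\fa$ and $\Psi$ with $gU_{\Psi,a}g^{-1}\subset K$. Since $U_{\Psi,o}\subset U_{\Psi,a}$, we have $\Psi\in\cC$. Since $g$ and $K$ fix $o$, so does $U_{\Psi,a}$.

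Let $\Sigma\supset\overline\cF$ be the intersection of the half-apartments that have $o$ in their interior. It is convex and $\Gamma$-stable. Its $\Gamma$-fixed points lie on all walls through $o$, hence in $\overline\cF$. Suppose that one of these half-apartments, say $\{\beta+t\ge0\}$, has $a$ on its boundary. Then $U_{-\beta,a}$ does not fix $o$, so $\beta\in\Psi$. Consequently $a+\xi\in\Sigma$ for every small $\xi$ on which all roots of $\Psi$ are positive.

The $\Gamma$-average of $a+\xi$ lies in $\overline\cF$, so $\bar\alpha(\xi)\ge0$ by the choice of $a$. Hence $\gamma\alpha\in\Psi$ for some $\gamma\in\Gamma$. Then $\alpha\in\gamma^{-1}\Psi$, and $\gamma^{-1}\Psi\in\cC$ by Step 2.

\emph{Step 4.}
By Step 3, $K$ contains a $U_\fa$-conjugate of $U_{\alpha,o}\supset U_{\alpha,\fa}$ for every $\alpha$. Let $P$ be the closure of $U_\fa$. If $K\cap P\ne P$, then $K\cap P$ lies in a maximal proper open subgroup of $P$. That subgroup is normal, because $P$ is pro-$p$. So it contains every $U_{\alpha,\fa}$, which is absurd. Hence $U_\fa\subset K$. Conjugating back, we get $U_{\alpha,o}\subset K$ for every $\alpha$.
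\end{proof}

\subsection{Hecke operators as kernels}\label{kernels}
From here to the end of \S\ref{shallowfinite}, except in Lemma \ref{level}, $K$ is shallow. After conjugation we may fix $o\in\cA$ with $U_o\subset K\subset G_o$. If $K\supset U_\fa$ with $\fa\subset\cA$, no conjugation is needed, since then $o\in\overline\fa$.

Put $Y=G/K$. For $y=gK$ write $\bar y=go\in\cB$, and set $X=\{x\in Y:\bar x\in\cA\}$. Only finitely many points of $Y$ lie over a bounded subset of $\cB$.

\begin{lemma}\label{orbits}
\begin{enumerate}[(a)]
\item $U_{\bar y}$ fixes $y$, for every $y\in Y$.
\item Every $U_\Psi$-orbit in $Y$ meets $X$ exactly once. The stabilizer of $x\in X$ in $U_\Psi$ is $U_{\Psi,\bar x}$.
\item The map $N\backslash(X\times X)\to G\backslash(Y\times Y)$ is bijective. In particular, $N$ is transitive on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) restates $U_o\subset K$. Part (b) and the surjectivity in (c) follow from (a) and \ref{B3}. Suppose that $x,y,gx,gy\in X$, and put $\Omega=\{\bar x,\bar y\}$. By \ref{B3} and \ref{B2}, $g\in NG_\Omega=NU_\Omega$. The group $U_\Omega$ fixes $x$ and $y$ by (a), so the map in (c) is injective.
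\end{proof}

The \emph{radius} of a function on $Y\times Y$, or on a subset of it, is the supremum of $d(\bar x,\bar y)$ over its support. The formula $h(gK,g'K)=h(g^{-1}g')$ identifies $\cH_K(R)$ with the $G$-invariant kernels $Y\times Y\to R$ of finite radius. Convolution becomes the product of matrices. Only finitely many radii lie below any bound, so we may argue by induction on the radius.

\begin{lemma}\label{level}
Let $K\subset K'$ be any compact open subgroups, and $h\in\cH_K(R)$. Then
\[
f*_Kh=f*_{K'}(\one_{K'}*_Kh),\qquad h*_Kf'=(h*_K\one_{K'})*_{K'}f',
\]
whenever $f$ is right $K'$-invariant and $f'$ is left $K'$-invariant. The map $z\mapsto z*_K\one_{K'}$ is an algebra homomorphism $Z(\cH_K(R))\to Z(\cH_{K'}(R))$.
\end{lemma}
\begin{proof}
The two formulas follow by grouping the terms according to $K'$-cosets. A central $z$ commutes with $\one_{K'}$, so $z*_K\one_{K'}\in\cH_{K'}(R)$. By the formulas, left and right multiplication by this element on $\cH_{K'}(R)$ are both given by $f\mapsto z*_Kf$. The last claim follows.
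\end{proof}

\section{The twisted Satake morphism at shallow level}

\subsection{The universal principal series}
Let $\cE=\cE_K(R)$ be the algebra of kernels $\phi\colon X\times X\to R$ of finite radius that are invariant under the diagonal action of $M$. Call $\bar y-\bar x\in V$ the \emph{degree} of $(x,y)$. This gives a grading $\cE=\bigoplus_{v\in V}\cE_v$, and we write $\phi=\sum\phi_v$. The group $M$ has at most $|W|$ orbits on $X$. Hence only finitely many $M$-orbits of pairs have their degree in a given bounded set.

The group $W$ acts on the algebra $\cE$ by $(w\phi)(x,y)=\phi(n^{-1}x,n^{-1}y)$, where $n$ lifts $w$. One has $w\cE_v=\cE_{wv}$. For $\lambda\in X_*(\mathbf S)$, let $\tau_\lambda$ be the characteristic function of $\{(x,\lambda(\varpi^{-1})x):x\in X\}$. It is a central unit of $\cE$ of degree $\lambda$, and $w\tau_\lambda=\tau_{w\lambda}$.

Let $\cM_K(R)$ be the module of finitely supported functions on $U^+\backslash G/K$, on which $M$ acts by left translation. By Lemma \ref{orbits} it has the basis $(\one_{U^+x})_{x\in X}$. The rule $\one_{U^+x}\cdot\phi=\sum_y\phi(x,y)\one_{U^+y}$ identifies $\cE$ with the algebra of $M$-equivariant endomorphisms, acting on the right. Right convolution therefore defines an algebra homomorphism
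\[
\Sat\colon\cH_K(R)\to\cE,\qquad\Sat(h)(x,y)=\sum_{x'\in U^+x}h(x',y).
\]

\subsection{Triangularity}
By Lemma \ref{orbits}(c), restriction to $X\times X$ is an isomorphism of $R$-modules $\cH_K(R)\to\cE^W$. For $v\in V^-$ and $e\in\cE_v^{W_v}$, let $T(e)\in\cH_K(R)$ be the element that restricts to $\sum_{w\in W/W_v}w(e)$. It is supported on pairs with $\sigma(\bar x,\bar y)=v$. Every $h$ is uniquely a finite sum $\sum_{v\in V^-}T(e_v)$ with $e_v\in\cE_v^{W_v}$.

\begin{lemma}\label{triangular}
\begin{enumerate}[(a)]
\item For $v\in V^-$ and $e\in\cE_v^{W_v}$, the degrees of $\Sat(T(e))$ lie in $\conv(Wv)$, and $\Sat(T(e))_v=e$.
\item If $h=\sum T(e_v)\ne0$ has radius $\rho$, then $\Sat(h)$ has radius $\rho$, and $\Sat(h)_v=e_v$ for all $v\in V^-$ of norm $\rho$. In particular $\Sat$ is injective.
\item For every $\phi\in\cE$, there is $h$ such that $\Sat(h)_v=\phi_v$ for all $v$ in the interior of $V^-$.
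\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (a) is Lemma \ref{retraction}. Let $(x,y)$ have degree $v$, and suppose that $T(e)(ux,y)\ne0$ with $u\in U^+$. The equality case of that lemma gives $u\in U^+_{\bar y}U^+_{\bar x}$. Since $v\in V^-$, we have $U^+_{\bar y}\subset U^+_{\bar x}$, so $ux=x$. This proves (a).

Every point of $\conv(Wv)\cap V^-$ other than $v$ has norm less than $|v|$. So (b) follows from (a). For (c), note that $W_v=1$ for $v$ in the interior of $V^-$. Among such $v$ with $\phi_v\ne0$, take those of maximal norm, subtract the corresponding $\Sat(T(\phi_v))$ from $\phi$, and repeat.
\end{proof}

\subsection{Intertwiners}
Fix $\alpha\in\Delta$, with reflection $s$. For $x,y\in X$, put
\[
J_\alpha(x,y)=|U_\alpha x\cap U_{-\alpha}y|.
\]

\begin{lemma}\label{intertwiner}
One has $U_\alpha X=U_{-\alpha}X$. The numbers $J_\alpha(x,y)$ are finite, and the $M$-invariant kernel $J_\alpha-1$ is supported in degrees $t\alpha^\vee$ with $t>0$.
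\end{lemma}
\begin{proof}
Let $x\in X$ and $u\in U_\alpha$ with $ux\ne x$. Then $t=-(\alpha(\bar x)+\varphi_\alpha(u))$ is positive. In the notation of \ref{B1}, $u''$ fixes $\bar x$, hence $x$. So
\begin{equation}\label{fold}
ux=u'm(u)x,
\end{equation}
and the pair $(x,m(u)x)\in X\times X$ has degree $t\alpha^\vee$. For fixed $t$ the element $u$ lies in a compact group, so there are finitely many such points $ux$. The remaining point $x$ of $U_\alpha x$ contributes the identity. We have also shown that $U_\alpha X\subset U_{-\alpha}X$, and the opposite inclusion holds by symmetry.
\end{proof}

Consider the ring of formal sums $\sum\phi_v$ whose degrees lie in a finite union of half-lines $v_0+\R_{\ge0}\alpha^\vee$. By the lemma, $J_\alpha$ is a unit of this ring, and $J_\alpha^{-1}-1$ is also supported in degrees $t\alpha^\vee$ with $t>0$.

\begin{definition}\label{symmetric}
A kernel $\phi\in\cE$ is \emph{$\alpha$-symmetric} if $\phi'=J_\alpha^{-1}\phi J_\alpha$ satisfies
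\[
\phi(x,y)=[U_{\alpha,\bar y}:U_{\alpha,\bar x}]\,(s\phi')(x,y)\qquad\text{whenever }\alpha(\bar y-\bar x)\ge0.
\]
It is \emph{symmetric} if it is $\alpha$-symmetric for every $\alpha\in\Delta$.
\end{definition}

These conditions are linear, with integer coefficients.

\begin{proposition}\label{imagesymmetric}
For every $h\in\cH_K(R)$, the kernel $\Sat(h)$ is symmetric.
\end{proposition}
\begin{proof}
Let $\rho$ be the radius of $h$. Put $L=\langle M,U_\alpha,U_{-\alpha}\rangle$, $Y_\alpha=U_\alpha X$ and $U^\alpha=\prod_{\beta\in\Phi^+\setminus\{\alpha\}}U_\beta$. The group $L$ contains the lifts of $s$, normalizes $U^\alpha$, and preserves $Y_\alpha$ by Lemma \ref{intertwiner}. Define an $L$-invariant kernel on $Y_\alpha$ by
\[
k(x,y)=\sum_{x'\in U^\alpha x}h(x',y).
\]
Every pair in $Y_\alpha$ is $L$-conjugate to a pair in $X$. Indeed, we may assume it is $(ux,y)$ with $x,y\in X$ and $u\in U_\alpha$. The claim is clear if $u$ fixes $x$ or $y$. Otherwise \eqref{fold} holds and $u'$ fixes $y$. Lemma \ref{retraction} now shows that $k$ has radius at most $\rho$.

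For $x,y\in Y_\alpha$, put
\[
\phi(x,y)=\sum_{x'\in U_\alpha x}k(x',y),\qquad\phi'(x,y)=\sum_{y'\in U_{-\alpha}y}k(x,y').
\]
The first kernel is invariant under $U_\alpha$ in each variable, and the second under $U_{-\alpha}$ in each variable. By Lemma \ref{retraction}, both restrict to elements of $\cE$. For $x\in X$, the orbit $U^+x$ is the disjoint union of the sets $U^\alpha x'$ with $x'\in U_\alpha x$, by Lemma \ref{orbits}(b) and \ref{B2}. So $\phi$ restricts to $\Sat(h)$.

For $x,z\in X$, consider
\[
\sum_{x'\in U_\alpha x}\ \sum_{z'\in U_{-\alpha}z}k(x',z').
\]
In a nonzero term, $z'\in U_\alpha y$ for some $y\in X$ with $d(\bar x,\bar y)\le\rho$. By Lemma \ref{intertwiner}, there are thus finitely many nonzero terms. Summing first over $x'$ gives $(\phi J_\alpha)(x,z)$. Summing first over $z'$ gives $(J_\alpha\phi')(x,z)$. Hence $\phi'=J_\alpha^{-1}\phi J_\alpha$.

Finally, let $x,y\in X$ with $\alpha(\bar y-\bar x)\ge0$, so that $A=U_{\alpha,\bar x}$ is contained in $B=U_{\alpha,\bar y}$. The function $f(u)=k(x,uy)=k(u^{-1}x,y)$ on $A\backslash U_\alpha/B$ satisfies
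\[
\phi(x,y)=\sum_{u\in A\backslash U_\alpha}f(u),\qquad(s\phi')(x,y)=\sum_{u\in U_\alpha/B}f(u).
\]
Since $U_\alpha$ is unimodular, each double coset contains $[B:A]$ times as many cosets $Au$ as cosets $uB$. This gives the required relation.
\end{proof}

\subsection{The twisted Satake isomorphism}

\begin{theorem}\label{satake}
For every shallow $K$ and every ring $R$, the map $\Sat$ is an isomorphism from $\cH_K(R)$ onto the set of symmetric kernels in $\cE_K(R)$.
\end{theorem}
\begin{proof}
Only surjectivity remains. Let $\phi$ be symmetric, of radius at most $\rho$. Let $\alpha\in\Delta$, with reflection $s$, and let $v$ satisfy $|v|=\rho$ and $\alpha(v)\ge0$. For $t>0$ we have $|sv-t\alpha^\vee|>\rho$, so $\phi$ vanishes in that degree. Hence $\phi$ and $J_\alpha^{-1}\phi J_\alpha$ have the same component of degree $sv$, and
\[
\phi(x,y)=[U_{\alpha,\bar y}:U_{\alpha,\bar x}]\;s(\phi_{sv})(x,y)\qquad\text{for all $(x,y)$ of degree $v$.}
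\]
This has two consequences.
\begin{enumerate}[(1)]
\item If $v\in V^-$ has norm $\rho$, then $\phi_v$ is fixed by the simple reflections that fix $v$. These generate $W_v$.
\item If $\phi_v=0$ for all $v\in V^-$ of norm $\rho$, then $\phi_v=0$ for all $v$ of norm $\rho$. This follows by induction on the number of $\beta\in\Phi^+$ with $\beta(v)>0$.
\end{enumerate}
By (1) we may form $h=\sum_{v\in V^-,\,|v|=\rho}T(\phi_v)$. The kernel $\phi-\Sat(h)$ is symmetric by Proposition \ref{imagesymmetric}. By Lemma \ref{triangular}(a) and (2), it is zero or has radius less than $\rho$. We conclude by induction.
\end{proof}

\section{Centers of Hecke algebras at shallow level}

\subsection{The center over an arbitrary ring}\label{generalcenter}

\begin{proposition}\label{centralimage}
An element $z\in\cH_K(R)$ is central if and only if $\Sat(z)$ is central in $\cE$.
\end{proposition}
\begin{proof}
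The condition is sufficient because $\Sat$ is injective. Conversely, let $z\ne0$ be central, let $\rho$ be the radius of $\phi=\Sat(z)$, and let $e\in\cE_v$. Choose $\lambda\in X_*(\mathbf S)$ such that the closed ball of radius $2\rho$ around $v+\lambda$ lies in the interior of $V^-$. By Lemma \ref{triangular}(c), there is $h$ with $\Sat(h)=\tau_\lambda e+e'$, where all degrees of $e'$ lie outside that ball. Then
\[
0=[\phi,\Sat(h)]=\tau_\lambda[\phi,e]+[\phi,e'].
\]
The degrees of the first term are at distance at most $\rho$ from $v+\lambda$. Those of the second are at distance more than $\rho$. So both terms vanish, and $[\phi,e]=0$.
\end{proof}

The center $Z(\cE)$ is graded and $W$-stable. Its elements commute with the projectors onto the $M$-orbits of $X$, so their degrees lie in $\nu(M)$.

Let $v=\nu(m)$ and $\alpha(v)\ge0$. The index $\delta_\alpha(v)=[U_{\alpha,a+v}:U_{\alpha,a}]$ is the modulus of conjugation by $m$ on $U_\alpha$. It is a power of $q$, independent of $a\in\cA$, and it equals $1$ only if $\alpha(v)=0$. For $v\in\nu(M)$, put
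\[
c(v)=\prod_{\alpha\in\Phi^+,\ \alpha(v)>0}\delta_\alpha(v).
\]
We have $\delta_{w\alpha}(wv)=\delta_\alpha(v)$, and a simple reflection $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$. Therefore
\begin{equation}\label{cocycle}
c(v)=\delta_\alpha(v)\,c(s_\alpha v)\qquad(\alpha\in\Delta,\ \alpha(v)\ge0).
\end{equation}

\begin{theorem}\label{center}
Let $K$ be shallow and $R$ any ring. For $v\in\nu(M)\cap V^-$ and $\zeta\in Z(\cE_K(R))_v^{W_v}$, there is a unique $z(\zeta)\in\cH_K(R)$ with
\[
\Sat(z(\zeta))=\sum_{w\in W/W_v}c(wv)\,w(\zeta).
\]
The map $\zeta\mapsto z(\zeta)$ is an isomorphism of $R$-modules, natural in $R$,
\[
\bigoplus_{v\in\nu(M)\cap V^-}Z(\cE_K(R))_v^{W_v}\xrightarrow{\ \sim\ }Z(\cH_K(R)).
\]
\end{theorem}
\begin{proof}
By Theorem \ref{satake} and Proposition \ref{centralimage}, $\Sat$ identifies $Z(\cH_K(R))$ with the symmetric elements of $Z(\cE)$. An element $\phi\in Z(\cE)$ commutes with each homogeneous component of $J_\alpha$, so $J_\alpha^{-1}\phi J_\alpha=\phi$. Thus $\phi$ is symmetric if and only if
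\[
\phi_v=\delta_\alpha(v)\,s_\alpha(\phi_{s_\alpha v})\qquad(\alpha\in\Delta,\ v\in\nu(M),\ \alpha(v)\ge0).
\]
The sums in the statement solve this system, by \eqref{cocycle}. Conversely, the arguments for (1) and (2) in the proof of Theorem \ref{satake} now apply in every degree. They show that a solution is determined by its components $\phi_v$ with $v\in V^-$, and that each of these is $W_v$-invariant.
\end{proof}

\subsection{The Bernstein isomorphism and change of level}
For $m\in M$ with $\nu(m)\in V^-$, Lemma \ref{commutator} allows us to define
\[
r_m=\sum_{w\in W/W_{\nu(m)}}c(w\nu(m))\,w(m)\in\Z[M/M_1].
\]
These are the orbit sums for the dot-action used in \cite{Bou21}. For a compact subgroup $K\supset I$, put $\Lambda_K=M/(M\cap K)$ and $\Lambda_K^-=\{m\in\Lambda_K:\nu(m)\in V^-\}$.

\begin{theorem}\label{bernstein}
Let $K$ be a compact subgroup containing $I$.
\begin{enumerate}[(a)]
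\item For $m\in\Lambda_K^-$, there is a unique $z_m^K\in\cH_K(\Z)$ such that $f*_Kz_m^K=r_m\cdot f$ for all $f\in\cM_K(\Z)$. As a function on $G$, it takes the value $1$ at $m$.
\item For every ring $R$, the elements $z_m^K$, $m\in\Lambda_K^-$, form a basis of $Z(\cH_K(R))$. In particular, $Z(\cH_K(R))=Z(\cH_K(\Z))\otimes R$.
\item If $K'\supset K$ is compact, then $z_m^K*_K\one_{K'}=z_m^{K'}$. Hence $-*_K\one_{K'}$ maps $Z(\cH_K(R))$ onto $Z(\cH_{K'}(R))$. It is an isomorphism if $M\cap K=M\cap K'$, for instance if both groups are parahoric.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $M_1\subset M\cap K\subset M^1$, so $M\cap K$ is normal in $N$ by Lemma \ref{commutator}. As $N$ is transitive on $X$, the abelian group $\Lambda_K$ acts freely on $X$. So $\cE$ is a matrix algebra over $R[\Lambda_K]$. Its center is $R[\Lambda_K]$, acting on $\cM_K(R)$ by left translation, and this identification is $W$-equivariant. By Lemma \ref{commutator}, $W_v$ acts trivially on the part of degree $v$. Now (a) and (b) follow from Theorem \ref{center}. The value at $m$ is given by Lemma \ref{triangular}(b).

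For $f\in\cM_{K'}(\Z)\subset\cM_K(\Z)$, Lemma \ref{level} gives $f*_{K'}(z_m^K*_K\one_{K'})=f*_Kz_m^K=r_m\cdot f$. This proves (c).
\end{proof}

\begin{remark}
The twisted Bernstein map of \cite{Bou21} sends $r_m$ to the element of $\cH_I(\Z[q^{-1}])$ that acts on $\cM_I$ as $r_m$. So $z_m^K=\dot\Theta_{\mathrm{Bern}}(r_m)*_I\one_K$ in the notation of that paper. At the other extreme, if $pR=0$, then $r_m=m$ in $R[\Lambda_K]$, and $Z(\cH_K(R))$ is the monoid algebra $R[\Lambda_K^-]$.
\end{remark}

\subsection{A level at which base change fails}\label{nobasechange}

\begin{example}
Let $G=\mathrm{PGL}_4(\Q_3)$. Let $e_i$ be the diagonal matrix with $-1$ in position $i$ and $1$ elsewhere. The $e_i$ generate a group $E$ of order $8$, and $e_1e_2e_3e_4=1$. Let $K$ be generated by $e_1$ and the pro-$3$ Iwahori subgroup.

The torus $M$ acts on $X$ through $\Z^3\times E$, and the stabilizers are the four groups $\langle e_i\rangle$. Consider two orbits with stabilizers $\langle e_i\rangle$ and $\langle e_j\rangle$. The invariant kernels between them form a free module of rank one over $R[\Z^3\times E/\langle e_i,e_j\rangle]$. Hence each $Z(\cE)_v$ with $v\in\nu(M)$ is isomorphic to
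\[
C(R)=\Big\{(f_i)\in\prod_{i=1}^4R[E/\langle e_i\rangle]:\ f_i=f_j\text{ in }R[E/\langle e_i,e_j\rangle]\text{ for all }i,j\Big\}.
\]
The space $C(\Q)$ consists of the functions on the set of characters of $E$ that are trivial on some $e_i$. So $C(\Z)$ has rank $7$.

Now write $f_i=\sum_{j=1}^4a_{ij}e_j$. The $16$ coefficients are subject to three equations, which say that the $f_i$ have the same augmentation, and to the six equations
\[
a_{ik}+a_{il}=a_{jk}+a_{jl},\qquad\{i,j,k,l\}=\{1,2,3,4\}.
\]
Each $a_{ik}$ with $i\ne k$ occurs in exactly two of these six, so their sum vanishes modulo $2$. Hence $\dim C(\FF_2)\ge8$.

Taking $v$ in the interior of $V^-$ in Theorem \ref{center}, we see that $Z(\cH_K(\Z))\to Z(\cH_K(\FF_2))$ is not surjective. At pro-$3$ Iwahori level all central elements lift to $\Z$ \cite{Vig14}. So the elements that do not lift cannot come from that level through Lemma \ref{level}.
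\end{example}

\section{Finiteness over the center}

\subsection{Shallow levels}\label{shallowfinite}

\begin{proposition}\label{finite}
If $K$ is shallow, then $\cH_K(\Z)$ is a finite module over a finitely generated central subring.
\end{proposition}
\begin{proof}
For $\alpha\in\Delta$, choose $\lambda_\alpha\in X_*(\mathbf S)$ orthogonal to $V_G$, with $\alpha(\lambda_\alpha)<0$ and $\beta(\lambda_\alpha)=0$ for the other simple roots $\beta$. Choose an orthogonal basis $(\mu_i)$ of $V_G$ inside $X_*(\mathbf S)$. Let $Z_0$ be the ring generated by the central elements $z(\tau_\lambda)$ with $\lambda\in\{\lambda_\alpha,\pm\mu_i\}$.

Write $v\in V^-$ as $\sum a_\alpha\lambda_\alpha+\sum b_i\mu_i$, with $a_\alpha\ge0$. If $|v|$ exceeds some constant $\rho_0$, then some $a_\alpha>1$ or some $|b_i|>1$. Accordingly, put $\lambda=\lambda_\alpha$ or $\lambda=\operatorname{sign}(b_i)\mu_i$. Then $v_0=v-\lambda$ lies in $V^-$, and $W_{v_0}=W_v$. Also $\langle v_0,\lambda\rangle\ge0$, so $|v_0|<|v|$. For $e\in\cE_v^{W_v}$, put $e_0=\tau_\lambda^{-1}e\in\cE_{v_0}^{W_{v_0}}$. We claim that
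\[
h=T(e)-z(\tau_\lambda)*_KT(e_0)
\]
is zero or has radius less than $|v|$.

The degrees of $\Sat(z(\tau_\lambda))\Sat(T(e_0))$ have the form $\lambda'+v'$, with $\lambda'\in W\lambda$ and $v'\in\conv(Wv_0)$. For every $\xi\in V^-$,
\[
\langle\xi,\lambda'\rangle\le\langle\xi,\lambda\rangle,\qquad\langle\xi,v'\rangle\le\langle\xi,v_0\rangle.
\]
If $\xi=\lambda'+v'$ lies in $V^-$, these give $|\xi|^2\le\langle\xi,v\rangle$. So either $|\xi|<|v|$ or $\xi=v$. In the second case, the two inequalities with $\lambda$ in place of $\xi$ must be equalities, which forces $\lambda'=\lambda$ and $v'=v_0$. The component of degree $v$ is therefore $\tau_\lambda e_0=e$. Thus $\Sat(h)$ vanishes in all degrees in $V^-$ of norm at least $|v|$, and the claim follows from Lemma \ref{triangular}(b).

By induction, $\cH_K(\Z)$ is generated over $Z_0$ by the elements of radius at most $\rho_0$. These form a finitely generated abelian group.
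\end{proof}

\subsection{Deeper levels}\label{deep}
In this subsection $K$ is a compact open subgroup that is not shallow. In particular $\Phi\ne\emptyset$. By Proposition \ref{criterion}, after conjugation there is a point $a\in\cA$ such that $K'=G_a$ contains $K$ and
\begin{equation}\label{bad}
U'\cap K'\not\subset K\qquad\text{for every conjugate $U'$ of $U^+$.}
\end{equation}
Let $\reg(g)$ be the distance from $\sigma(a,ga)$ to the union of the root hyperplanes. This function on $G$ is $K'$-bi-invariant and unbounded. By \eqref{lipschitz}, $\reg(gg')\le\reg(g)+d(a,g'a)$.

\begin{lemma}\label{divisible}
Let $R$ be any ring, and $f_1,\dots,f_k\in\cH_{K'}(R)\subset\cH_K(R)$. There is a constant $C$ such that every element of $\sum_i\cH_K(R)*_Kf_i$ takes its values in $pR$ on the set $\{\reg>C\}$.
\end{lemma}
\begin{proof}
We have $h*_Kf_i=(h*_K\one_{K'})*_{K'}f_i$. By the last inequality, it suffices to treat the single function $\one_{K'}$. Let $K''\subset K$ be an open normal subgroup of $K'$. By \ref{B3}, any $g\in G$ can be written $k_1nk_2$ with $k_1,k_2\in K'$ and $n\in N$. For $h\in\cH_K(R)$ we then have
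\[
(h*_K\one_{K'})(g)=\sum_{k\in K'/K}h(k_1nk).
\]
Suppose that $\reg(g)=\reg(n)>0$, and define the positive system $\Psi$ by $n\Psi=\{\beta:\beta(na-a)<0\}$. By \ref{B2},
\[
nU_{\Psi,a}n^{-1}=U_{n\Psi,na}\subset K''
\]
as soon as $\reg(g)$ exceeds a constant that depends only on $a$ and $K''$. The summand is then constant on the orbits of the pro-$p$ group $U_{\Psi,a}$ in $K'/K$. A fixed point $kK$ would give $k^{-1}U_\Psi k\cap K'\subset K$, contrary to \eqref{bad}. So every orbit has cardinality divisible by $p$.
\end{proof}

To treat the center, we need to lift central elements from level $K'$ to level $K$ with bounded denominators. Choose an Iwahori subgroup $I\subset K'$ containing $M_1$. Let $\cH$ be the convolution algebra of locally constant, compactly supported complex functions on $G$, for the Haar measure that gives $I$ volume $1$. Let $e_I$, $e_K$, $e_{K'}$ be the idempotents of the three subgroups.

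We use one result on complex representations: the smooth representations generated by their $I$-fixed vectors form a direct factor of the category of all smooth representations. Equivalently, $\cJ=\cH e_I\cH$ has a complementary two-sided ideal $\cJ'$ in $\cH$. This is due to Borel and Bernstein \cite{Bor76,Ber84}; for general $G$, see \cite[\S3]{BK98} and \cite[Appendix]{Hai14}.

\begin{lemma}\label{denominators}
There is an integer $n_0\ge1$ such that $n_0Z(\cH_{K'}(\Z))\subset Z(\cH_K(\Z))*_K\one_{K'}$.
\end{lemma}
\begin{proof}
Embed $\cH_K(\Z)$ in $e_K\cH e_K$ by $h\mapsto h/\operatorname{vol}(K)$, and do likewise for $I$ and $K'$. The maps of Lemma \ref{level} with target $Z(\cH_{K'}(\Z))$ become multiplication by $e_{K'}$.

Let $\varepsilon$ be the component of $e_K$ in $\cJ$. It is the unit of the algebra $e_K\cJ e_K$. This algebra is the complexification of the $\Q$-algebra spanned by the products $xy$ of rational-valued functions $x\in e_K\cH e_I$ and $y\in e_I\cH e_K$. A $\Q$-algebra whose complexification has a unit contains that unit, as one sees by applying a $\Q$-linear projection $\CC\to\Q$. So $\varepsilon=\sum_ix_iy_i$ for finitely many such rational-valued $x_i$ and $y_i$.

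For $z\in Z(\cH_I(\Z))$, put $\tilde z=\sum_ix_izy_i$. For any $x\in e_K\cH e_I$ and $y\in e_I\cH e_K$, we have
\[
\tilde zx=\sum_ix_i(y_ix)z=\varepsilon xz=xz,\qquad\text{and similarly}\qquad y\tilde z=zy.
\]
So $\tilde z$ commutes with every product $xy$. It is annihilated by $\cJ'$ on both sides. Hence it is central in $e_K\cH e_K$. Taking $x=e_{K'}$ gives $\tilde ze_{K'}=e_{K'}z$.

The $x_i$ and $y_i$ do not depend on $z$, so a single integer $n_0$ satisfies $n_0\tilde z\in\cH_K(\Z)$ for all $z$. By Theorem \ref{bernstein}(c), the elements $e_{K'}z$ exhaust $Z(\cH_{K'}(\Z))$.
\end{proof}

\subsection{Classification of the noetherian levels}

\begin{theorem}\label{dichotomy}
Let $K$ be any compact open subgroup, and $R$ a noetherian ring in which $p$ is not invertible. The following are equivalent:
\begin{enumerate}
\item $K$ is shallow;
\item $\cH_K(R)$ is a finite module over its center, which is a finitely generated $R$-algebra;
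\item $\cH_K(R)$ is left noetherian.
\end{enumerate}
If $R$ is torsion-free as an abelian group, they are also equivalent to:
\begin{enumerate}[resume]
\item $Z(\cH_K(R))$ is noetherian.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). By Proposition \ref{finite}, $\cH_K(R)$ is a finite module over a finitely generated central $R$-algebra. That algebra is noetherian, so the center is finite over it as well. This gives (2), and (2) implies (3) and (4).

Now assume that $K$ is not shallow, and take $K'$ as in \S\ref{deep}. If (3) holds, the left ideal generated by $\cH_{K'}(R)$ is generated by finitely many $f_i\in\cH_{K'}(R)$. It contains $\one_{K'gK'}$ for every $g$. Taking $\reg(g)$ large, Lemma \ref{divisible} gives $1\in pR$, a contradiction.

Suppose instead that $R$ is torsion-free and that (4) holds. Put $Z'=Z(\cH_{K'}(R))$, and let $A=Z(\cH_K(R))*_K\one_{K'}$, which is a noetherian subring of $Z'$. By Lemma \ref{denominators} and Theorem \ref{bernstein}(b), $n_0Z'$ is an ideal of $A$. Since $Z'$ is free over $R$, it is isomorphic to $n_0Z'$ as an $A$-module. So $Z'$ is generated over $A$ by finitely many elements $f_i$, and Lemma \ref{level} gives $Z'\subset\sum_i\cH_K(R)*_Kf_i$. But $z_m^{K'}$ takes the value $1$ at $m$, and $\reg(m)$ is unbounded on $\Lambda_{K'}^-$. This again contradicts Lemma \ref{divisible}.
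\end{proof}

The map $g\mapsto g^{-1}$ induces an anti-automorphism of $\cH_K(R)$, so one may replace ``left'' by ``right'' in (3).

\begin{example}
Let $G=\mathrm{PGL}_2(\Q_2)$ and $K'=\mathrm{PGL}_2(\Z_2)$, and let $K$ be the preimage in $K'$ of the subgroup of order $3$ of $\mathrm{PGL}_2(\FF_2)$. For $g\notin K'$, the group $g^{-1}Kg\cap K'$ contains a unipotent element that is nontrivial modulo $2$, and so does $gKg^{-1}\cap K'$. Hence $KgK=K'gK'$. It follows that $\cH_K(\Z)=\Z\one_K\oplus\cH_{K'}(\Z)$, and this ring is commutative. The homomorphism $-*_K\one_{K'}$ maps it onto the subring $\Z+2\Z[T_2]$ of the polynomial ring $\cH_{K'}(\Z)=\Z[T_2]$. This subring is not noetherian, although it becomes a polynomial ring once $2$ is inverted.
\end{example}

\end{document}
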